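\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem*{notaconv}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\im}{Im}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ci}{\mathrm i}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\UU}{\mathcal U}
\newcommand{\ve}{\varepsilon}

\title[Cyclic quadrilaterals in the square lattice]{On the number of asymmetric\\ cyclic quadrilaterals in the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

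\begin{document}

\begin{abstract}
It is shown that, up to translation, there are $O(D^{24/11+\ve})$ sets of
four concyclic points of $\ZZ^2$ which have diameter at most $D$ and are not
isosceles trapezia. The previous exponent, due to Huxley and Konyagin, was
$76/29$. The expected exponent is $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the number of ways in which four points of the
square lattice can lie on a circle. The question was studied by M.~N.~Huxley
and S.~V.~Konyagin in \cite{HK}. They showed that almost all such quadruples
are isosceles trapezia: the others, called asymmetric, fall into
$O(R^{76/29+\ve})$ translation classes when the radius is at most $R$.
A.~Ghosal, R.~Goenka and P.~Keevash \cite[\S4]{GGK} observed that the radius
may be replaced by the diameter. In this form the bound is an ingredient in
recent work on subsets of the grid with no four points on a circle, where it is
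still used with the exponent $76/29=2.620\ldots$ (see \cite[\S6]{six} and
\cite[lemma 5.1]{GG}).

The true exponent is expected to be $2$. We do not reach it. We lower the
exponent to $24/11=2.181\ldots$, and we obtain the expected bound outside one
explicit range of the parameters which describe a quadrilateral.

Factorisation in $\ZZ[\ci]$ is already used in \cite{HK}. Here we regard the
problem as one about rational points of bounded height on a threefold, and we
lift these points to a torsor, in the manner of P.~Salberger \cite{Sal}. Our
first step is the parametrisation of the split quintic del Pezzo surface
\cite{Sko,Bre}, carried out over $\ZZ[\ci]$. Some of the resulting coordinates
come in conjugate pairs, so that linear forms become multiples of norms, as on
the torsors of R.~de la Bret\`eche, T.~Browning and E.~Peyre \cite{BBP} over
Ch\^atelet surfaces. The torsor can then be fibred in three ways, by fixing
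angles, the cross-ratio, or the ratios of the areas. The base of the last
fibration carries the equations which D.~R.~Heath-Brown \cite{HB} used for
Cayley's cubic surface. In each fibre an elementary spacing argument suffices,
and the three estimates are strong in different ranges.

The text is arranged in the following way. Section~\ref{s:geo} collects some
identities for four points on a circle, and section~\ref{s:result} contains the
statement of the results. The torsor is constructed in section~\ref{s:torsor}.
In section~\ref{s:red} the problem is reduced to bounding a quantity $\UU$,
which is estimated in sections~\ref{s:angles}, \ref{s:cross} and~\ref{s:areas}.
These estimates are combined in section~\ref{s:end}. The final section gives
the application to the square grid.

\begin{notaconv}
We identify $\ZZ^2$ with $\ZZ[\ci]$. The \emph{content} $\cont(x)$ of a
non-zero Gaussian integer $x$ is the largest rational integer dividing it. When
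they occur as indices, $i,j,k,l$ denote the elements of $\{1,2,3,4\}$ in any
order. Implied constants depend at most on $\ve>0$, whose value may change from
line to line. By the \emph{divisor bound} we mean the fact that a non-zero
Gaussian integer $x$ has $O(|x|^\ve)$ divisors in $\ZZ[\ci]$.
\end{notaconv}

\section{Four points on a circle}
\label{s:geo}

\begin{defi}
A quadruple $\zz=(z_1,z_2,z_3,z_4)\in\CC^4$ is \emph{cyclic} if its entries are
distinct and lie on a circle. Lines do not count as circles. We put
\[z_{ij}=z_i-z_j,\qquad \Delta_{ijk}=\im(\bar z_{ij}z_{ik}).\]
A cyclic quadruple is \emph{asymmetric} if none of the ratios $z_{ij}/z_{kl}$
is real, that is, if its points are not the vertices of an isosceles trapezium.
\end{defi}

The number $\Delta_{ijk}$ is twice the signed area of the triangle
$z_iz_jz_k$. It is alternating in its indices, and it is non-zero when $\zz$ is
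cyclic.

\begin{lemma}
\label{l:geo}
Let $\zz$ be cyclic and put $H=\im(z_{12}\bar z_{34})$.
\begin{enumerate}
\item[a)] The numbers $z_{12}z_{34}$, $z_{13}z_{42}$ and $z_{14}z_{23}$ have
sum $0$, and their ratios are real.
\item[b)] One has $H=\Delta_{234}-\Delta_{134}=\Delta_{123}-\Delta_{124}$.
\item[c)] One has
\[\Delta_{234}z_{12}+\Delta_{124}z_{34}=-Hz_{24},\qquad
\Delta_{234}z_{12}+\Delta_{123}z_{34}=-Hz_{23}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in a) vanishes identically. The ratios are, up to sign, cross-ratios of
four points on a circle, so they are real.

Write $z_j=x_j+\ci y_j$. Then $\Delta_{ijk}$ is the determinant of the vectors
$(1,x_i,y_i)$, $(1,x_j,y_j)$ and $(1,x_k,y_k)$. The linear relation between the
four such vectors reads
\begin{align*}
\Delta_{234}-\Delta_{134}+\Delta_{124}-\Delta_{123}&=0,\\
\Delta_{234}z_1-\Delta_{134}z_2+\Delta_{124}z_3-\Delta_{123}z_4&=0.
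\end{align*}
Since $\Delta_{342}-\Delta_{341}=\im(\bar z_{34}(z_{32}-z_{31}))=H$, the first
line gives b). By b), the first two terms of the second line add up to
$\Delta_{234}z_{12}+Hz_2$. The last two add up to
$\Delta_{124}z_{34}-Hz_4$, which also equals $\Delta_{123}z_{34}-Hz_3$. This
proves c).
\end{proof}

\begin{rema}
Together with the two circular points at infinity, a cyclic quadruple gives six
points on a conic. Cyclic quadruples up to direct similarity therefore form a
threefold which is birational to a twist of $\overline M_{0,6}$. The
coordinates of section~\ref{s:torsor} correspond to divisors on this moduli
space, whose Cox ring was determined by A.-M.~Castravet \cite{Cas}. The proofs
below do not rely on this description.
\end{rema}

\section{Quadrilaterals of bounded diameter}
\label{s:result}

\begin{nota}
The \emph{diameter} of $\zz$ is $\max|z_{ij}|$. For $D\geq1$, let $N(D)$ be the
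number of asymmetric cyclic quadruples in $\ZZ[\ci]^4$ of diameter at most $D$,
counted up to translation.
\end{nota}

\begin{theo}
\label{t:main}
For any $\ve>0$, we have
\[N(D)\ll D^{24/11+\ve}.\]
\end{theo}

\begin{cor}
\label{c:grid}
There is a constant $\kappa>0$ such that, for any $\ve>0$, the number of sets
of four points of $\{1,\dots,n\}^2$ lying on a circle is
\[\kappa n^5+O\bigl(n^{4+2/11+\ve}\bigr).\]
\end{cor}

\begin{rems}
(i) A quadruple on a circle of radius at most $R$ has diameter at most $2R$.
Hence the number of asymmetric classes considered in \cite{HK} is
$O(R^{24/11+\ve})$. The asymptotic formula in the corollary is due to Ghosal,
Goenka and Keevash \cite{GGK}, with $18/29$ in place of $2/11$.

(ii) The quadruple $(1+3\ci,2+2\ci,1,0)$ lies on the circle $x^2+y^2=x+3y$ and
is asymmetric. Its multiples by Gaussian integers show that $N(D)\gg D^2$ for
large $D$. Once $z_4=0$, concyclicity is a single quartic equation in six
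variables, so the usual heuristics predict $N(D)=D^{2+o(1)}$. This remains
open. The range which is missing is described in remark~\ref{r:missing}.
\end{rems}

\section{Description of the torsor}
\label{s:torsor}

A quadruple in $\ZZ[\ci]^4$ is \emph{primitive} if no Gaussian prime divides
all the $z_{ij}$. In this section $\zz$ is a primitive cyclic quadruple.

\begin{prop}
\label{p:lift}
There are non-zero Gaussian integers $a_j$ and $b_{ij}=b_{ji}$, and non-zero
rational integers $p_{ij}=-p_{ji}$, such that
\begin{equation}
\label{e:param}
z_{ij}=p_{ij}b_{ij}a_ka_l,\qquad b_{kl}=\bar b_{ij},\qquad \cont(b_{ij})=1,
\end{equation}
and
\begin{equation}
\label{e:cop}
\gcd(p_{ij}b_{ij}a_k,\ p_{ik}b_{ik}a_j)=1\quad\text{in }\ZZ[\ci].
\end{equation}
The absolute values $|a_j|$ and $|b_{ij}|$ are determined by $\zz$.
\end{prop}

\begin{proof}
Let $a_l$ be a greatest common divisor of $z_{ij}$, $z_{ik}$ and $z_{jk}$, or
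equivalently of any two of them. A prime dividing $a_k$ and $a_l$ would divide
every difference. So the $a_j$ are pairwise coprime, and
$w_{ij}=z_{ij}/(a_ka_l)$ is a Gaussian integer. By the definition of $a_l$, the
numbers $w_{ij}a_k$ and $w_{ik}a_j$ are coprime. It follows that
\begin{equation}
\label{e:m}
m_2=w_{12}w_{34},\qquad m_3=w_{13}w_{42},\qquad m_4=w_{14}w_{23}
\end{equation}
are pairwise coprime. By lemma~\ref{l:geo}~a) they have sum $0$ and rational
ratios. Hence they are rational integers multiplied by a common unit.
Multiplying $a_1$ by this unit, we may assume that $m_2,m_3,m_4\in\ZZ$.

For $j\in\{2,3,4\}$, write $w_{1j}=p_{1j}b_{1j}$ with $p_{1j}=\cont(w_{1j})$.
The complementary number $w_{kl}$ is a rational multiple of $\bar b_{1j}$. As
$\bar b_{1j}$ has content $1$, it is an integer multiple. This defines the
remaining coordinates, and \eqref{e:param} and \eqref{e:cop} hold.

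Conversely, these two conditions force $a_l$ to be a greatest common divisor
of $z_{ij}$ and $z_{ik}$, and $|p_{ij}|$ to be the content of
$z_{ij}/(a_ka_l)$. This gives the last assertion.
\end{proof}

\begin{nota}
We put $w_{ij}=p_{ij}b_{ij}$, $n_j=|a_j|^2$ and $\gamma_j=\cont(a_j)$, and
\[\omega_{jk}=a_j\bar a_kb_{ki}b_{kl}.\]
Condition~\eqref{e:cop} says that each of the pairs $(a_j,a_k)$, $(a_j,w_{ij})$
and $(w_{ij},w_{ik})$ is coprime. In particular the $\gamma_j$ are pairwise
coprime.
\end{nota}

\begin{lemma}
\label{l:cont}
If $x$ and $y$ are coprime non-zero Gaussian integers, then
$\cont(x\bar y)=\cont(x)\cont(y)$. In particular
\[\cont(a_j\bar a_k)=\cont(\omega_{jk})=\gamma_j\gamma_k,\qquad
\cont(b_{ij}\bar b_{ik})=1.\]
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ have content $1$. Suppose that a rational prime
$\ell$ divides $x\bar y$. If there is only one Gaussian prime above $\ell$, it
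divides at most one of $x$ and $y$. Then $\ell$ divides $x$ or $y$, which is
impossible. If $\ell$ splits, then one of its two prime factors divides $x$ and
the other divides $\bar y$. The first then divides both $x$ and $y$, which is
again impossible.

It follows that $a_jb_{ik}=a_j\bar b_{jl}$ has content $\gamma_j$, and
similarly that $a_kb_{ij}$ has content $\gamma_k$. These two numbers are
coprime, and $\omega_{jk}$ is the product of the first with the conjugate of
the second. The other two formulae are immediate.
\end{proof}

\begin{lemma}
\label{l:q}
There is a non-zero rational integer $q$ such that, for all orderings of the
indices,
\begin{equation}
\label{e:q}
\im\omega_{jk}=qp_{jk}\qquad\text{and}\qquad
\Delta_{ijk}=qn_lp_{ij}p_{ik}p_{jk}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:param} we have $\bar z_{ij}z_{ik}=n_lp_{ij}p_{ik}\omega_{jk}$.
Hence
\[\frac{\Delta_{ijk}}{n_lp_{ij}p_{ik}p_{jk}}=\frac{\im\omega_{jk}}{p_{jk}}.\]
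On the left, both the numerator and the denominator are alternating in $i,j,k$.
So the quotient is a non-zero rational number $q_l$ which depends only on $l$.
The right-hand side is unchanged when $i$ and $l$ are exchanged, so $q_i=q_l$.
Let $q$ be the common value. Then $qp_{12}$ and $qp_{13}$ are integers, and
$\gcd(p_{12},p_{13})=1$. Therefore $q\in\ZZ$.
\end{proof}

The next coordinate is the only place where asymmetry is used.

\begin{lemma}
\label{l:h}
Assume that $\zz$ is asymmetric. There is a non-zero rational integer $h$ such
that
\begin{align}
\label{e:qh}
\im(b_{12}^2\bar a_1\bar a_2a_3a_4)&=qh,\\
\label{e:h12}
n_1p_{23}p_{24}-n_2p_{13}p_{14}&=hp_{12},\\
\label{e:h34}
n_4p_{13}p_{23}-n_3p_{14}p_{24}&=hp_{34},
\end{align}
and
\begin{equation}
\label{e:hb}
\begin{cases}
p_{23}\bar a_1a_4\,b_{12}+p_{14}a_2\bar a_3\,\bar b_{12}=-hb_{24},\\
p_{24}\bar a_1a_3\,b_{12}+p_{13}a_2\bar a_4\,\bar b_{12}=-hb_{23}.
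\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $h=H/(qp_{12}p_{34})$, with $H$ as in lemma~\ref{l:geo}. This rational
number is non-zero because $z_{12}/z_{34}$ is not real. Equation~\eqref{e:qh}
follows from \eqref{e:param}. Inserting \eqref{e:q} into lemma~\ref{l:geo}~b)
gives \eqref{e:h12} and \eqref{e:h34}. To get \eqref{e:hb}, we insert
\eqref{e:param} and \eqref{e:q} into the two identities of
lemma~\ref{l:geo}~c), and divide them by $qp_{12}p_{34}p_{24}a_1a_3$ and
$qp_{12}p_{34}p_{23}a_1a_4$ respectively. Finally $hb_{24}$ is a Gaussian
integer and $\cont(b_{24})=1$, so $h\in\ZZ$.
\end{proof}

\section{Reduction of the counting problem}
\label{s:red}

\subsection{Dyadic boxes}
For each translation class of primitive asymmetric cyclic quadruples we fix
coordinates as in section~\ref{s:torsor}. The class is determined by the $a_j$
and the $w_{ij}$. By \eqref{e:q}, it is also determined by the $a_j$, the
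$b_{ij}$ and $q$.

\begin{nota}
Let $D\geq1$, and let $A_1,\dots,A_4,B_2,B_3,B_4\geq1$ be powers of $2$. We
denote by $\UU$ the number of translation classes of primitive asymmetric
cyclic quadruples whose diameter lies in $(D/2,D]$ and which satisfy
\begin{align*}
A_j&\leq|a_j|<2A_j&&(1\leq j\leq4),\\
B_j&\leq|b_{1j}|<2B_j&&(2\leq j\leq4).
\end{align*}
We put
\[A=A_1A_2A_3A_4,\qquad B=B_2B_3B_4,\qquad Q=AB/D.\]
\end{nota}

We may assume that $\UU\neq0$. In what follows, the possible values of a
coordinate are always those which it takes on the classes counted by $\UU$. By
\eqref{e:param}, the numbers $|a_j|$, $|b_{ij}|$ and $|p_{ij}|$ are at most
$D$. Thus every use of the divisor bound costs a factor $O(D^\ve)$. By
\eqref{e:param} and \eqref{e:q},
\begin{equation}
\label{e:sine}
|\sin\arg\omega_{jk}|
=\frac{|q|\,|z_{jk}|}{|a_1a_2a_3a_4b_{12}b_{13}b_{14}|}\leq\frac{|q|}Q.
\end{equation}
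The left-hand side is at most $1$, and $|z_{jk}|>D/2$ for some $j,k$. So the
equality in \eqref{e:sine} also gives
\begin{equation}
\label{e:qQ}
|q|\leq2^8Q.
\end{equation}

\begin{rema}
\label{r:sym}
The parameters $B_2,B_3,B_4$ are attached to the three partitions of
$\{1,2,3,4\}$ into two pairs. Relabelling the four points permutes the $A_j$
and the $B_j$ accordingly, and leaves $\UU$, $A$, $B$ and $Q$ unchanged. We may
therefore choose which of the $B_j$ is called $B_2$. After this we may still
exchange the pairs $\{1,2\}$ and $\{3,4\}$.
\end{rema}

\subsection{Spacing of directions}

\begin{lemma}
\label{l:space}
Let $d,W,\theta>0$, let $\lambda\in\CC^*$ and let $e\in\{1,2\}$. Let
$\mathcal X$ be a set of complex numbers such that
\[0<|x|\leq W,\qquad|\sin\arg(\lambda x^e)|\leq\theta,\qquad
\im(x\bar x')\in d\ZZ\]
for all $x,x'\in\mathcal X$. Then $\mathcal X$ is contained in
$O(1+\theta W^2/d)$ real lines through the origin.
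\end{lemma}

\begin{proof}
Modulo $\pi$, the arguments of the elements of $\mathcal X$ lie in $e$
intervals of length at most $\pi\theta$. If $x$ and $x'$ span different lines,
then $|\sin\arg(x\bar x')|\geq d/W^2$. So their arguments differ by at least
$d/W^2$.
\end{proof}

The third condition of the lemma will usually be checked by means of the
identity
\[\bar x'\im(\lambda x)-\bar x\im(\lambda x')=\lambda\im(x\bar x').\]
For Gaussian integers $\lambda\neq0$, $x$ and $x'$, it shows that
\begin{equation}
\label{e:cong}
q\mid\im(\lambda x)\ \text{ and }\ q\mid\im(\lambda x')
\quad\Longrightarrow\quad q\mid\cont(\lambda)\im(x\bar x').
\end{equation}

\section{Estimating $\UU$: fixing the angles}
\label{s:angles}

The argument of $\omega_{jk}$ is, modulo $\pi$, the angle which the chord
$z_jz_k$ subtends at the circumference. We begin by varying one of the
$b_{ij}$, which leaves two of these angles unchanged.

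\begin{lemma}
\label{l:oneb}
Let $\{j,k,l\}=\{2,3,4\}$. When $a_1,\dots,a_4$, $q$ and $b_{1j}$ are given,
there are $O(1+B_k^2/Q)$ possible values of $b_{1k}$.
\end{lemma}

\begin{proof}
We have $\omega_{l1}=\lambda b_{1k}$ and $\omega_{jk}=\lambda'b_{1k}$, where
\[\lambda=a_l\bar a_1b_{1j}\qquad\text{and}\qquad
\lambda'=a_j\bar a_k\bar b_{1j}\]
are known. By lemma~\ref{l:cont}, the contents of $\lambda$ and $\lambda'$
divide $\gamma_1\gamma_l$ and $\gamma_j\gamma_k$ respectively, so they are
coprime. If $x$ and $x'$ are two possible values of $b_{1k}$, it follows from
\eqref{e:q} and \eqref{e:cong} that $q\mid\im(x\bar x')$. By \eqref{e:sine} we
may apply lemma~\ref{l:space} with $e=1$, $d=|q|$, $W=2B_k$ and $\theta=|q|/Q$.
Each line contains at most two Gaussian integers of content $1$, and the result
follows.
\end{proof}

\begin{lemma}
\label{l:I}
If $\min_jB_j^2\geq Q$, then $\UU\ll D^{2+\ve}$.
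\end{lemma}

\begin{proof}
There are $O(A^2B_2^2)$ choices for $a_1,\dots,a_4$ and $b_{12}$. By
\eqref{e:qh} they determine the non-zero integer $qh$, which leaves $O(D^\ve)$
values of $q$. Applying lemma~\ref{l:oneb} to $b_{13}$ and to $b_{14}$, we get
\[\UU\ll D^\ve A^2B_2^2\,\frac{B_3^2}Q\,\frac{B_4^2}Q=D^{2+\ve}.\qedhere\]
\end{proof}

\begin{lemma}
\label{l:II}
If $A\geq Q$, then
\[\UU\ll D^{2+\ve}\Bigl(1+\frac Q{B^{2/3}}\Bigr).\]
\end{lemma}

\begin{proof}
By remark~\ref{r:sym} we may assume that $B_2=\max_jB_j$ and
$A_3A_4\geq A_1A_2$. Then $B_2^2\geq B^{2/3}$ and $(A_3A_4)^2\geq A\geq Q$.

There are $O((A_1A_2B_3B_4)^2)$ choices for $a_1$, $a_2$, $b_{13}$ and
$b_{14}$. They determine $\omega_{12}=a_1\bar a_2\bar b_{13}\bar b_{14}$, and
hence the non-zero integer $qp_{12}$. This leaves $O(D^\ve)$ values of $q$.

We next count the values of $x=a_3\bar a_4$. We have $\omega_{34}=\lambda x$,
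where $\lambda=b_{14}\bar b_{13}$ is known and has content $1$. By \eqref{e:q},
\eqref{e:cong}, \eqref{e:sine} and lemma~\ref{l:space}, the number $x$ lies on
one of $O((A_3A_4)^2/Q)$ lines. Its content $\gamma_3\gamma_4$ divides
$\im\omega_{34}=qp_{34}$ and is coprime to $p_{34}$, so it divides $q$. Each
line therefore carries $O(D^\ve)$ values of $x$. By the divisor bound, each of
these comes from $O(D^\ve)$ pairs $(a_3,a_4)$.

Finally lemma~\ref{l:oneb} leaves $O(1+B_2^2/Q)$ values of $b_{12}$.
Altogether
\[\UU\ll D^\ve\frac{(AB_3B_4)^2}Q\Bigl(1+\frac{B_2^2}Q\Bigr)
=D^{2+\ve}\Bigl(1+\frac Q{B_2^2}\Bigr).\qedhere\]
\end{proof}

\section{Estimating $\UU$: fixing the cross-ratio}
\label{s:cross}

\begin{lemma}
\label{l:III}
We have
\[\UU\ll D^{2+\ve}\Bigl(1+\frac{B^2}{Q^2}\Bigr).\]
\end{lemma}

\begin{proof}
The numbers $m_2,m_3,m_4$ in \eqref{e:m} are non-zero rational integers with
sum $0$. By \eqref{e:param} they are at most $D^2/A$ in absolute value. By
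symmetry it is enough to count the classes for which $|m_2|$ is the largest of
the three. Given $m_2$, there are then $O(|m_2|)$ choices for $(m_3,m_4)$. The
divisor bound leaves $O(D^\ve)$ choices for the six numbers $w_{ij}$.

The relations $z_{12}+z_{23}=z_{13}$ and $z_{12}+z_{24}=z_{14}$ become
\[w_{12}a_3+w_{23}a_1=w_{13}a_2,\qquad w_{12}a_4+w_{24}a_1=w_{14}a_2.\]
Thus $a_1$ and $a_2$ determine $a_3$ and $a_4$. Being coprime, they are
themselves determined by the ratio $a_1/a_2$, up to a common unit. Let
$(a_1,a_2)$ and $(a_1',a_2')$ be two possible pairs. The first relation shows
that $w_{12}$ divides $w_{23}(a_1a_2'-a_1'a_2)$, and $w_{12}$ is coprime to
$w_{23}$. So if the two ratios are distinct, then
\[\Bigl|\frac{a_1}{a_2}-\frac{a_1'}{a_2'}\Bigr|\geq\frac{|w_{12}|}{4A_2^2}.\]
All the ratios lie in a disc of radius $2A_1/A_2$. Their number is therefore
\[\ll1+\Bigl(\frac{A_1A_2}{|w_{12}|}\Bigr)^2\leq1+\frac{D^2}{m_2^2},\]
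where we have used $A_1A_2|w_{34}|\leq|z_{34}|\leq D$. Summing over $m=|m_2|$,
we obtain
\[\UU\ll D^\ve\sum_{1\leq m\leq D^2/A}m\Bigl(1+\frac{D^2}{m^2}\Bigr)
\ll D^\ve\Bigl(\frac{D^4}{A^2}+D^2\Bigr).\]
Since $D/A=B/Q$, this is the stated bound.
\end{proof}

\section{Estimating $\UU$: fixing the areas}
\label{s:areas}

By \eqref{e:q}, the $a_j$ and the $p_{ij}$ determine the ratios of the areas of
the four triangles. We first count these coordinates, using \eqref{e:h12} and
\eqref{e:h34}, which have the shape of the equations in \cite{HB}. We then
count the quadruples above each choice.

\begin{lemma}
\label{l:base}
Assume that $B_2^2\leq Q$ and $A_3A_4\leq A_1A_2$. Then there are
$O(D^{2+\ve}A/Q)$ possible values of the family $((a_j),(p_{ij}))$.
\end{lemma}

\begin{proof}
Put $u=p_{23}p_{24}$ and $v=p_{13}p_{14}$. By \eqref{e:param} we have
$1\leq|u|\leq U$, $1\leq|v|\leq V$ and $1\leq|p_{12}|\leq P$, where
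\[U=\frac{D^2}{A_1^2A_3A_4B_3B_4},\qquad
V=\frac{D^2}{A_2^2A_3A_4B_3B_4},\qquad
P=\frac D{A_3A_4B_2}.\]
Fix $a_3$, $a_4$, $u$ and $v$. There are $O(D^\ve)$ choices for $p_{13}$,
$p_{14}$, $p_{23}$ and $p_{24}$. Equation~\eqref{e:h34} then determines the
non-zero integer $hp_{34}$, which leaves $O(D^\ve)$ choices for $h$ and
$p_{34}$.

Equation~\eqref{e:h12} now says that $un_1=vn_2+hp_{12}$. If $(n_2,p_{12})$ and
$(n_2',p_{12}')$ are two possible pairs, it follows that
\[u\mid v\,(n_2p_{12}'-n_2'p_{12}).\]
The rational integer $p_{12}$ is coprime to $a_2$, and hence to $n_2$. So
distinct pairs give distinct fractions $p_{12}/n_2$, and these differ by at
least $|u|/(16A_2^4\gcd(u,v))$. The fractions are at most $P/A_2^2$ in absolute
value. The number of pairs is therefore
\[\ll1+\frac{\gcd(u,v)PA_2^2}{|u|}.\]
Each pair determines $n_1$. The divisor bound then leaves $O(D^\ve)$ choices
for $a_1$ and $a_2$.

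For each $u$, the sum of $\gcd(u,v)$ over $1\leq|v|\leq V$ is $O(|u|^\ve V)$.
Summing over $u$, $v$, $a_3$ and $a_4$, we find that the number of families is
\[\ll D^\ve(A_3A_4)^2\bigl(UV+VPA_2^2\bigr).\]
It remains to compute, using $D=AB/Q$, that
\[(A_3A_4)^2VPA_2^2=\frac{D^3}B=\frac{D^2A}Q\]
and
\[\frac U{PA_2^2}=\frac{DB_2}{(A_1A_2)^2B_3B_4}
=\frac{B_2^2}Q\cdot\frac{A_3A_4}{A_1A_2}\leq1.\qedhere\]
\end{proof}

\begin{lemma}
\label{l:fibre}
Each family $((a_j),(p_{ij}))$ comes from $O(1+Q/A)$ of the classes counted by
$\UU$.
\end{lemma}

\begin{proof}
The family determines $h$ by \eqref{e:h12}. Since $h\neq0$, the
equations~\eqref{e:hb} show that $b_{12}$ determines all the $b_{ij}$, and
hence the class. So we need only count the values of $b_{12}$.

Let $x$ and $x'$ be two such values. Each of the equations~\eqref{e:hb} gives a
pair of congruences
\[\lambda x+\mu\bar x\equiv\lambda x'+\mu\bar x'\equiv0\bmod h.\]
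Eliminating $\mu$, and then $\lambda$, we see that $h$ divides
$2\lambda\im(x\bar x')$ and $2\mu\im(x\bar x')$. The four coefficients which
occur as $\lambda$ or $\mu$ are
\[p_{23}\bar a_1a_4,\qquad p_{14}a_2\bar a_3,\qquad
p_{24}\bar a_1a_3,\qquad p_{13}a_2\bar a_4.\]
We claim that no rational prime $\ell$ divides all of them. Indeed, choose $j$
so that $\ell\nmid\gamma_k$ for all $k\neq j$. Two of the coefficients do not
involve $a_j$, and their rational factors are, up to sign, $p_{jk}$ and
$p_{jl}$ for two distinct indices $k$ and $l$. If $\ell$ divided both of these
coefficients, then by lemma~\ref{l:cont} it would divide $p_{jk}$ and $p_{jl}$.
This contradicts \eqref{e:cop} and proves the claim. Consequently
\[h\mid2\im(x\bar x').\]

On the other hand, \eqref{e:qh} and \eqref{e:qQ} give
\[|\sin\arg(\bar a_1\bar a_2a_3a_4x^2)|\leq\theta,\qquad\text{where }
\theta=\frac{2^8Q|h|}{AB_2^2}.\]
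We apply lemma~\ref{l:space} with $e=2$, $d=|h|/2$ and $W=2B_2$. The factor
$|h|$ cancels, and we find that $x$ lies on one of $O(1+Q/A)$ lines. As $x$ has
content $1$, this completes the proof.
\end{proof}

\begin{lemma}
\label{l:IV}
If $\min_jB_j^2\leq Q$, then
\[\UU\ll D^{2+\ve}\Bigl(1+\frac AQ\Bigr).\]
\end{lemma}

\begin{proof}
By remark~\ref{r:sym} we may assume that $B_2=\min_jB_j$ and
$A_3A_4\leq A_1A_2$. We then multiply the bounds in lemmas~\ref{l:base}
and~\ref{l:fibre}.
\end{proof}

\section{The endgame}
\label{s:end}

\begin{prop}
\label{p:box}
We have $\UU\ll D^{24/11+\ve}$, uniformly in the $A_j$ and the $B_j$.
\end{prop}

\begin{proof}
If $\min_jB_j^2\geq Q$, we use lemma~\ref{l:I}. Otherwise lemma~\ref{l:IV}
applies, and it settles the case $A\leq Q$. In the remaining case
lemmas~\ref{l:II}, \ref{l:III} and~\ref{l:IV} all apply. They give
$\UU\ll D^{2+\ve}(1+X)$, where
\[X=\min\Bigl(\frac AQ,\ \frac Q{B^{2/3}},\ \frac{B^2}{Q^2}\Bigr).\]
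Now
\[X^{11}\leq\Bigl(\frac AQ\Bigr)^2\Bigl(\frac Q{B^{2/3}}\Bigr)^6
\Bigl(\frac{B^2}{Q^2}\Bigr)^3=\frac{A^2B^2}{Q^2}=D^2,\]
so that $X\leq D^{2/11}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:main}]
There are $O(\log(2D)^7)$ boxes for which $\UU\neq0$. We sum
proposition~\ref{p:box} over these boxes and over dyadic ranges of the
diameter. This shows that $O(D^{24/11+\ve})$ of the classes counted by $N(D)$
are primitive.

Any class counted by $N(D)$ has a representative with $z_4=0$. This
representative is $\lambda\zz'$, where $\lambda$ is a non-zero Gaussian integer
and $\zz'$ is a primitive asymmetric cyclic quadruple of diameter at most
$D/|\lambda|$. Since $24/11>2$, we conclude that
\[N(D)\ll\sum_{0<|\lambda|\leq D}\Bigl(\frac D{|\lambda|}\Bigr)^{24/11+\ve}
\ll D^{24/11+\ve}.\qedhere\]
\end{proof}

\begin{rema}
\label{r:missing}
The proof gives the expected bound $\UU\ll D^{2+\ve}$ unless
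\[A>Q\qquad\text{and}\qquad Q<B<Q^{3/2}.\]
Only this range separates theorem~\ref{t:main} from the estimate
$N(D)=D^{2+o(1)}$. Our three bounds coincide when all the $A_j$ are close to
$D^{5/22}$ and all the $B_j$ are close to $D^{3/11}$. So they cannot be
combined to give a smaller exponent.
\end{rema}

\section{Back to the grid}

By theorem~\ref{t:main}, the grid contains $O(n^{4+2/11+\ve})$ asymmetric
cyclic quadruples. Corollary~\ref{c:grid} therefore follows from the next
lemma. Trapezia were counted in \cite{HK} and \cite{GGK}, and we include the
short argument in order to record the error term.

\begin{lemma}
There is a constant $\kappa>0$ such that, for $n\geq2$, the number of isosceles
trapezia with vertices in $\{1,\dots,n\}^2$ is $\kappa n^5+O(n^4\log n)$.
\end{lemma}

\begin{proof}
Replacing $n$ by $n+1$ changes the main term by $O(n^4)$, so we may work with
the lattice points of $\Omega=[0,n]^2$. Let $d\in\ZZ^2$ be a primitive vector,
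taken up to sign, in the direction of the parallel sides. Then
$|d|\leq\sqrt2\,n$. The vertices form two pairs $\{x,\sigma x\}$, where
\[\sigma x=x+\frac{m-2x\cdot d}{|d|^2}\,d\]
is the reflection in the line $2x\cdot d=m$, for some $m\in\ZZ$. Conversely,
two such pairs form an isosceles trapezium unless they are collinear.

Put $e=\gcd(2,|d|^2)$. The set of $x\in\ZZ^2$ with $\sigma x\in\ZZ^2$ is empty
unless $e\mid m$. In that case it is a coset of a lattice of index $|d|^2/e$,
which contains $d$ and its rotation through a right angle. Let $f_d(t)$ be the
area of the intersection of $[0,1]^2$ with its reflection in the line
$x\cdot d=t|d|$. The convex set $\Omega\cap\sigma\Omega$ has area $n^2f_d(t)$,
where $t=m/(2n|d|)$. Hence the number of pairs $\{x,\sigma x\}$ of distinct
lattice points of $\Omega$ is
\[\frac{en^2f_d(t)}{2|d|^2}+O\Bigl(\frac n{|d|}\Bigr).\]
Each pair is collinear with $O(n/|d|)$ others. The number of trapezia attached
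to $(d,m)$ is therefore
\[\frac{e^2n^4f_d(t)^2}{8|d|^4}+O\Bigl(\frac{n^3}{|d|^3}\Bigr).\]
There are $O(n|d|)$ relevant values of $m\in e\ZZ$. Uniformly in $d$, the
function $f_d$ is bounded and Lipschitz, with bounded support. Summing over
$m$, we obtain
\[\frac{en^5}{4|d|^3}\int_\RR f_d(t)^2\,\mathrm dt
+O\Bigl(\frac{n^4}{|d|^2}\Bigr).\]
The sum of this expression over $|d|\leq\sqrt2\,n$ is
$\kappa n^5+O(n^4\log n)$, for a constant $\kappa>0$. Only rectangles have been
counted more than once. Their number is
$\ll\sum_dn^2(n/|d|)^2\ll n^4\log n$.
\end{proof}

\end{document}
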